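\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\fg{\mathfrak{g}}
\def\BC{\mathbb{C}}
\def\BK{\mathbb{K}}
\def\BZ{\mathbb{Z}}
\def\ph{\varphi}
\def\bpsi{\boldsymbol{\psi}}
\def\oI{\bar{I}}
\def\oi{\bar{i}}
\def\oj{\bar{j}}
\def\og{\bar{g}}
\def\ozeta{\bar{\zeta}}

\begin{document}

\title{Dressing Drinfeld currents and twisted $q$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Negu\c{t} and Wang on folding $q$-characters of simple modules, which contains a conjecture of Hernandez. Rather than compute both modules with shuffle algebras, we write down the twisted action on the untwisted module. The argument treats automorphisms and coverings of quivers at once. It also shows that the theorem needs a condition on the zeros of the highest loop weight, and determines that condition exactly.
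\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\fg$ be a simple Lie algebra and $\sigma$ an automorphism of its Dynkin diagram. The quantum affine algebra $U_q(L\fg)$ and its twisted version $U_q(L\fg^\sigma)$ have similar presentations by currents \cite{Dr}, but neither is built from the other. Hernandez \cite{H1} nevertheless found a map $\rho$ which folds the $q$-characters \cite{FR} of the first algebra into those of the second. He proved that $\rho$ matches up the Kirillov--Reshetikhin modules, and conjectured the same for all finite-dimensional simple modules with spectral parameters in $q^{\BZ}$ (see also \cite[Conjecture 2.20]{W}). This was confirmed in type $A$ in \cite{KKKO}, and in types $A$ and $D$ in \cite{FQ}.

\medskip

\noindent Negu\c{t} and Wang \cite{NW} settled all types, as a case of a theorem about arbitrary quivers. Theirs is the only general proof we know of. It presents both simple modules as quotients of shuffle algebras, compares the iterated residues which cut out these quotients, and uses rings of invariants to show that the resulting injection is onto. To reach Drinfeld's presentation of $U_q(L\fg^\sigma)$, it also needs wheel conditions and a case-by-case study of Serre relations.

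\medskip

\noindent The proof below uses none of these steps. We make the twisted currents act on the untwisted module, by means of partial fractions and the Chinese remainder theorem.

\subsection{\texorpdfstring{$q$}{q}-characters}

Let $\BK$ be a field of characteristic $0$. Let $Q$ be a finite quiver with vertex set $I$ and a parameter $q_\alpha\in\BK^*$ on each arrow. Writing $\sim$ for equality up to a factor $cx^n$, put
\begin{equation}\label{eqn:zeta}
\zeta_{ij}(x)\sim\frac{\prod_{\alpha:i\to j}(1-xq_\alpha)}{(1-x)^{\delta_{ij}}},
\qquad g_{ij}(x)=\frac{\zeta_{ji}(x^{-1})}{\zeta_{ij}(x)}.
\end{equation}
The $g_{ij}$ are assumed finite at $0$ and $\infty$. From now on, ``zeros'' and ``poles'' mean those other than $0$ and $\infty$.

\medskip

\noindent A \emph{loop weight} is a tuple $\bpsi=(\psi_i(z))_{i\in I}$ of rational functions, finite and non-zero at $\infty$, with all zeros and poles in $\BK^*$. It labels a simple highest weight module $L(\bpsi)$ of a shifted quantum loop algebra, which is generated by currents $e_i(z),f_i(z),\ph^\pm_i(z)$, see \cite{H2,HN,N,NW}. Subsection~\ref{sub:characterization} recalls all that we use about this module. The $q$-character of a module $V$ is
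\[
\chi_q(V)=\sum_{\bpsi'}[\bpsi']\dim V_{\bpsi'},
\]
where $V_{\bpsi'}$ is the generalized eigenspace on which each $\ph^+_i(z)$ has eigenvalue $\psi'_i(z)$. Our modules are graded, and we read identities of $q$-characters degree by degree. This makes no difference when the multiplicities are finite.

\subsection{The theorem}

There are two ways in \cite{NW} to obtain a second algebra from $Q$. Each comes with a surjection $I\to\oI$, $i\mapsto\oi$, and a chosen vertex $i_0$ above every $\oi$. In each, we record the geometry by finite sets $\Gamma_i\subset I\times\BK^*$.

\subsubsection{Folding quivers}

Let $\sigma$ be an automorphism of $Q$ of order $m$ that preserves the parameters, and let $\omega\in\BK$ be a primitive $m$-th root of unity. Let $\oI=I/\sigma$, and let $m_{\oi}$ be $m$ divided by the size of the orbit $\oi$. The folded algebra is defined by
\[
\ozeta_{\oi\oj}(x)\sim\prod_{k=0}^{m-1}\zeta_{\sigma^k(i_0)j_0}(\omega^kx),
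\]
and its currents of index $\oi$ are series in $x^{m_{\oi}}$. We set $\Gamma_i=\{(\sigma^k(i),\omega^k)\}_{0\le k<m}$.

\subsubsection{Coverings of quivers}

Let $Q\to\bar Q$ be a map of quivers, surjective on vertices, which maps the arrows ending at any $j$ bijectively to those ending at $\oj$. Suppose that $q_\alpha=q_{\bar\alpha}\,\omega_j/\omega_i$ for all $\alpha:i\to j$, where $\omega_i\in\BK^*$ and $\omega_{i_0}=1$. The second algebra is defined by the zeta functions $\ozeta_{\oi\oj}$ of $\bar Q$. We set $m_{\oi}=1$ and $\Gamma_i=\{(k,\omega_k/\omega_i)\}_{\bar k=\oi}$.

\subsubsection{The statement}

Write $\Gamma_{\oi}=\Gamma_{i_0}$ and $\Gamma'_i=\Gamma_i\setminus\{(i,1)\}$, and define $\og$ from $\ozeta$ as in \eqref{eqn:zeta}. For all $(i,a)\in\Gamma_{\oi}$ and $(j,b)\in\Gamma_{\oj}$, we have
\begin{equation}\label{eqn:compatible}
\ozeta_{\oi\oj}\Big(\frac{bx}{a}\Big)\sim\prod_{(k,c)\in\Gamma_i}\zeta_{kj}(cx),
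\qquad
\og_{\oi\oj}\Big(\frac{bx}{a}\Big)=\prod_{(k,c)\in\Gamma_i}g_{kj}(cx).
\end{equation}
The first formula follows from $\sigma$-invariance, respectively from the lifting of arrows. The second is the normalization assumed in \cite[Subsections 3.5 and 3.9]{NW}, rewritten using $g_{ij}(x)g_{ji}(x^{-1})=1$. The folding map is
\[
\rho(\bpsi)_{\oi}(z)=\prod_{(k,c)\in\Gamma_{\oi}}\psi_k(cz).
\]
As in \cite{NW}, fix subsets $P_i\subseteq\BK^*$ such that
\begin{align}
&P_j\subseteq P_i\,q_\alpha\quad\text{for every arrow }\alpha:i\to j,\label{eqn:stable}\\
&\text{for each }i,\text{ the sets }c^{-1}P_k\text{ with }(k,c)\in\Gamma_i\text{ are pairwise disjoint,}\label{eqn:disjoint}
\end{align}
and call $\bpsi$ \emph{acceptable} if the poles of every $\psi_i$ lie in $P_i$. In this case
\[
\theta_i(z)=\prod_{(k,c)\in\Gamma'_i}\psi_k(cz)
\]
has no poles in $P_i$. We will see that $\ph_i^\pm(z)$ acts on each graded piece of $L(\bpsi)$ by a rational function, and that the set $\Sigma_i$ of poles of these functions lies in $P_i$.

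\begin{theorem}\label{thm:main}
In either setting, let $\bpsi$ be acceptable. Then
\begin{equation}\label{eqn:main}
\rho(\chi_q(L(\bpsi)))=\chi_q(L(\rho(\bpsi)))
\end{equation}
holds if and only if, for every $i$, the function $\theta_i$ has no zeros in $\Sigma_i$. In particular, it holds whenever the zeros and poles of every $\psi_i$ lie in $P_i$.
\end{theorem}

\noindent The last sentence follows from the first by \eqref{eqn:disjoint}. In \cite[Theorems 1.2--1.4]{NW}, formula \eqref{eqn:main} is stated for all acceptable $\bpsi$, with no condition on zeros. However, the comparison of residues there requires $\theta_i$ to be invertible, and the condition cannot be dropped.

\begin{example}
Let $\fg=\mathfrak{sl}_3$, let $\sigma$ swap the two vertices, and let $P_1=P_2=q^{\BZ}$. The loop weight $\psi_1=(1-z^{-1})^{-1}$, $\psi_2=1+z^{-1}$ is acceptable. Since $\rho(\bpsi)=\psi_1(z)\psi_2(-z)=1$, the module $L(\rho(\bpsi))$ is one-dimensional. The module $L(\bpsi)$ is not: the pole of $\psi_1$ makes $e_1(x)f_1(y)$ non-zero on the highest weight vector.
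\end{example}

\noindent Thus Theorem~\ref{thm:main} proves the statement of \cite{NW} for every $\bpsi$ for which it is true. Moreover, no folded module is lost. If $\psi_k(cs)=0$ with $s\in P_i$ and $(k,c)\in\Gamma_i'$, we may trade the factor $1-cs/z$ of $\psi_k$ for a factor $1-s/z$ of $\psi_i$. This preserves acceptability and $\rho(\bpsi)$, and after finitely many trades no $\theta_i$ has zeros in $P_i$.

\subsection{Main example: Kac--Moody Lie algebras}\label{sub:km}

Let $(d_{ij})$ be the symmetrized Cartan matrix of a symmetrizable Kac--Moody Lie algebra $\fg$, invariant under $\sigma$. Let $q\in\BC^*$ not be a root of unity. The algebras $U_q(L\fg)$ and $U_q(L\fg^\sigma)$ correspond to the quiver with one arrow $i\to j$ of parameter $q^{d_{ij}}$ for all $i,j$, and to
\[
g_{ij}(x)=\frac{x-q^{d_{ij}}}{xq^{d_{ij}}-1},\qquad
\og_{\oi\oj}(x)=\prod_{k=0}^{m-1}g_{\sigma^k(i_0)j_0}(\omega^kx).
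\]
The second formula in \eqref{eqn:compatible} holds by $\sigma$-invariance. The monomials in $\ozeta$ may now involve $x^{1/2}$, but our proof of Theorem~\ref{thm:main} includes this case (see Lemma~\ref{lem:h}). Taking $P_i=q^{\BZ}$ gives the following.

\begin{corollary}
For any symmetrizable $\fg$, formula \eqref{eqn:main} holds if all zeros and poles of $\bpsi$ lie in $q^{\BZ}$. This covers all simple modules in the category $\mathcal O^{\mathrm{sh}}_{\BZ}$ of \cite{H2}, and in particular it proves Hernandez' conjecture.
\end{corollary}

\subsection{Sources of the method}

The sets $P_i$, and the fact that $\ozeta/\zeta$ is invertible on them (Lemma~\ref{lem:h}), come from \cite{NW}. Our construction is modeled on the functor of Gautam and Toledano Laredo \cite{GTL} from Yangian modules to $U_q(L\fg)$-modules. They keep the vector space, multiply the Cartan currents over the fibers of the exponential map, and dress the other currents by commuting factors. We do the same for a finite cover, where the argument becomes algebraic. Our dressing factors are relatives of the Baxter polynomials of \cite{FH,GW}. The rationality of currents (Lemma~\ref{lem:support}) is well known for finite-dimensional modules \cite{BK,GTL}, and Lemma~\ref{lem:unique} is the usual uniqueness of simple highest weight modules. We prove all the lemmas here.

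\subsection{Plan of the paper}

\begin{itemize}[leftmargin=*]
\item In Section~\ref{sec:modules}, we prove three lemmas about $L(\bpsi)$ which do not involve folding.
\item In Section~\ref{sec:folding}, we construct the folded action on $L(\bpsi)$ and deduce Theorem~\ref{thm:main}.
\end{itemize}

\section{Simple modules}\label{sec:modules}

\noindent We first characterize $L(\bpsi)$ by four properties. We then show that its currents may be multiplied by rational functions, and use this to produce the dressing operators.

\subsection{A characterization}\label{sub:characterization}

We absorb the shift monomial into $\ph_i^-(x)$, and constants such as $q_i-q_i^{-1}$ into $e_i(x)$. Write $\delta(x)=\sum_{d\in\BZ}x^d$ and $\Delta_i(x)=\ph_i^-(x)-\ph_i^+(x)$. The module $V=L(\bpsi)$ has a grading $V=\bigoplus_{n\ge0}V_n$, with $V_0$ free of rank one on a vector $v$. The currents $e_i,f_i,\ph_i^\pm$ have degrees $-1,1,0$, and they satisfy:

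\begin{enumerate}[label=(\Alph*),leftmargin=*,itemsep=3pt]
\item $\ph_i^\pm(x)v=\psi_i(x)v$ and $\ph_i^\pm(x)f_j(y)=g_{ij}(x/y)f_j(y)\ph_i^\pm(x)$, with rational functions expanded at $x=\infty$ for the sign $+$ and at $x=0$ for the sign $-$;
\item $[e_i(x),f_j(y)]=\delta_{ij}\,\delta(x/y)\,\Delta_i(x)$;
\item $V_{n+1}$ is spanned by the coefficients of the series $f_j(y)w$ with $w\in V_n$;
\item no non-zero vector of $V_{n+1}$ is killed by all the $e_i(x)$.
\end{enumerate}

\noindent Properties (A) and (B) are the highest weight condition and two of the defining relations. Properties (C) and (D) follow from simplicity: the vectors obtained from $v$ by the $f$'s span a submodule, and a vector violating (D) would generate a proper one. The module $L(\rho(\bpsi))$ satisfies the \emph{folded} properties (A)--(D), in which $I,g,\bpsi,\delta(x/y)$ are replaced by $\oI,\og,\rho(\bpsi),\delta((x/y)^{m_{\oi}})$.

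\begin{lemma}\label{lem:unique}
Let $V$ and $V'$ be graded modules over a commutative $\BK$-algebra, equipped with currents that satisfy (A)--(D) for the same data, folded or not. Then there is a graded isomorphism $T:V\to V'$ which sends $v$ to $v'$ and intertwines the currents.
\end{lemma}

\begin{proof}
Suppose $T$ has been constructed in degrees $\le n$. Given finitely many $w_{j,d}\in V_n$, put $w=\sum f_{j,d}w_{j,d}$ and $w'=\sum f'_{j,d}Tw_{j,d}$, where the $f_{j,d}$ are the coefficients of $f_j(y)$. By (B), we have $e_i'(x)w'=Te_i(x)w$. By (D), it follows that $w=0$ if and only if $w'=0$. By (C), the rule $w\mapsto w'$ is therefore an isomorphism $V_{n+1}\to V'_{n+1}$. It intertwines the $e$'s and $f$'s by construction, and the $\ph$'s by (A).
\end{proof}

\noindent Because of this lemma, we will never have to check a Serre relation, or any other relation among the $e$'s or among the $f$'s.

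\subsection{Supports}

For $P\subseteq\BK^*$, let $R_P$ be the ring of rational functions with no poles in $P$. A two-sided formal series in $y$ is \emph{supported on $P$} if it is killed by a product $p(y)$ of factors $y-s$ with $s\in P$. We use three standard facts.

\begin{enumerate}[label=(S\arabic*),leftmargin=*,itemsep=3pt]
\item A polynomial whose values on $P$ are units is invertible modulo any such $p$. This holds with coefficients in any commutative $\BK$-algebra $R$. So we may divide series supported on $P$ by such polynomials. In particular, these series form an $R_P$-module.
\item If series supported on pairwise disjoint sets add up to $0$, then each is $0$.
\item For a rational function $r$, let $\langle r\rangle$ be its expansion at $0$ minus its expansion at $\infty$. Let $\langle r\rangle_P=\langle r_P\rangle$, where $r_P$ is the sum of the principal parts of $r$ at the points of $P$. The series $\langle r\rangle_P$ is supported on $P$. The map $r\mapsto\langle r\rangle_P$ commutes with multiplication by polynomials, hence is $R_P$-linear. If the poles of $r$ lie in a disjoint union $\bigsqcup P^{(k)}$, then $\langle r\rangle=\sum_k\langle r\rangle_{P^{(k)}}$.
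\end{enumerate}

\noindent From now on, $\bpsi$ is acceptable and $V=L(\bpsi)$.

\begin{lemma}\label{lem:support}
(a) If a polynomial $p(x)$ kills $\Delta_i(x)$ on $V_{\le n}$, then it kills $f_i(x)$ on $V_{\le n}$ and $e_i(x)$ on $V_{\le n+1}$.

\noindent (b) Each $V_n$ is finite-dimensional. On it, $\ph_i^\pm(x)$ are the two expansions of a rational function $\ph_i(x)$ with poles in $P_i$.
\end{lemma}

\begin{proof}
(a) On $V_n$, we have
\begin{equation}\label{eqn:ef}
e_k(x)f_l(y)=f_l(y)e_k(x)+\delta_{kl}\,\delta(x/y)\Delta_k(x).
\end{equation}
By induction on $n$, the right-hand side is killed by $p(x)$ if $k=i$, and by $p(y)$ if $l=i$. Now apply (C) in the first case and (D) in the second.

\medskip

\noindent (b) The claim holds for $n=0$ by acceptability. Assume it in degrees $\le n$, and choose polynomials $p_i$ with roots in $P_i$ such that $p_i\ph_i$ is a Laurent polynomial on $V_{\le n}$. By (a), $p_j(y)f_j(y)=0$ on $V_n$. So finitely many coefficients of $f_j(y)$ span all the others, and $\dim V_{n+1}<\infty$ by (C).

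Up to a monomial, the denominator of $g_{ij}(x/y)$ divides $\prod_{\alpha:i\to j}(y-xq_\alpha)$. Moreover, $y-xq_\alpha$ divides $p_j(y)-p_j(xq_\alpha)$. Hence both expansions of $g_{ij}(x/y)\prod_{\alpha:i\to j}p_j(xq_\alpha)$ act on $f_j(y)|_{V_n}$ as one and the same Laurent polynomial. By (A) and (C), multiplication by
\[
p_i(x)\prod_{j\in I}\prod_{\alpha:i\to j}p_j(xq_\alpha)
\]
turns $\ph_i^+(x)$ and $\ph_i^-(x)$ into the same Laurent polynomial on $V_{n+1}$. The roots of this multiplier lie in $P_i$ by \eqref{eqn:stable}.
\end{proof}

\noindent Consequently, $e_i(x)$ and $f_i(x)$ are supported on $\Sigma_i\subseteq P_i$ in each degree, and $\Delta_i=\langle\ph_i\rangle_{P_i}$. Clearing denominators shows that (A) also holds for the rational function $\ph_i(x)$, with $g_{ij}(x/y)$ acting on $f_j(y)$ by (S1) for $R=\BK(x)$.

\subsection{Dressing operators}

\begin{lemma}\label{lem:T}
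Let $R$ be a commutative $\BK$-algebra. For each $j\in I$, let $u_j(y)$ be a ratio of two polynomials in $R[y]$ whose values on $P_j$ are units. Then $R\otimes V$ has a graded $R$-linear automorphism $T$ which fixes $v$, commutes with all $\ph_i^\pm$, and satisfies
\[
Tf_j(y)=u_j(y)f_j(y)T,\qquad Te_j(y)=u_j(y)^{-1}e_j(y)T.
\]
Any two automorphisms of this kind commute.
\end{lemma}

\begin{proof}
The currents $(e_j,f_j,\ph_j^\pm)$ satisfy (A)--(D) on $R\otimes V$. So do the currents $(u_j^{-1}e_j,u_jf_j,\ph_j^\pm)$: the $u_j$ act invertibly by (S1), and in (B) the factor $u_j(x)^{-1}u_j(y)$ equals $1$ against $\delta(x/y)$. Lemma~\ref{lem:unique} now provides $T$. For two such automorphisms, $TT'$ and $T'T$ both fix $v$ and move past $f_j(y)$ with the same factor, so they agree by (C).
\end{proof}

\section{Foldings and coverings}\label{sec:folding}

\noindent We now dress the currents $e_i$ and $f_i$, add them up over the sets $\Gamma_{\oi}$, and check the folded properties (A)--(D). Two features of these sets are clear in both settings.

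\begin{enumerate}[label=($\Gamma$\arabic*),leftmargin=*,itemsep=3pt]
\item If $(k,c)\in\Gamma_i$, then $\Gamma_i=\{(l,cc')\mid(l,c')\in\Gamma_k\}$.
\item The vertices which occur in $\Gamma_{\oi}$ are those above $\oi$. The scalars which accompany any one of them form a coset of the group of $m_{\oi}$-th roots of unity.
\end{enumerate}

\subsection{A factorization}

\begin{lemma}\label{lem:h}
There are functions $h_{ij}(x,y)$, each a monomial times a product of linear forms and their inverses, such that none of these forms vanishes on $P_i\times P_j$ and
\begin{equation}\label{eqn:h}
\prod_{(k,c)\in\Gamma_i'}g_{kj}\Big(\frac{cx}y\Big)=\frac{h_{ji}(y,x)}{h_{ij}(x,y)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $(i,a_i)\in\Gamma_{\oi}$ for every $i$, and put
\[
h_{ij}(x,y)=\ozeta_{\oi\oj}\Big(\frac{a_jx}{a_iy}\Big)\Big/\zeta_{ij}\Big(\frac xy\Big).
\]
The second formula in \eqref{eqn:compatible} gives \eqref{eqn:h}. By the first, the linear forms in $h_{ij}$ are $y-cxq_\alpha$ for $\alpha:k\to j$, and $y-cx$ if $k=j$, where $(k,c)\in\Gamma_i'$. If one of them vanished at $(x,y)\in P_i\times P_j$, then $cx\in P_k$ by \eqref{eqn:stable}, contradicting \eqref{eqn:disjoint}.

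In the setting of Subsection~\ref{sub:km}, take instead $h_{ij}(x,y)=\prod_{k=1}^{m-1}(y-\omega^kq^{d_{\sigma^k(i)j}}x)$, whose factors are of the same kind. To check \eqref{eqn:h}, substitute $k\mapsto m-k$ in $h_{ji}(y,x)$ and use $\prod_{k=1}^{m-1}\omega^k=(-1)^{m-1}$.
\end{proof}

\subsection{The dressed currents}

Apply Lemma~\ref{lem:T} to the ring $R=R_{P_i}$ in the variable $x$, once with $u_j(y)=h_{ij}(x,y)^{-1}$ and once with $u_j(y)=h_{ji}(y,x)$. Call the resulting operators $S_i(x)$ and $T_i(x)$. On each $V_n$, they are invertible matrices over $R_{P_i}$. They commute with the $\ph$'s, and $S_i(x)$ commutes with $T_j(y)$ (apply the last claim of the lemma over $R_{P_i}\otimes R_{P_j}$). By construction,
\begin{equation}\label{eqn:move}
\begin{aligned}
f_j(y)S_i(x)&=h_{ij}(x,y)\,S_i(x)f_j(y),\\
T_j(y)e_i(x)&=h_{ij}(x,y)^{-1}e_i(x)T_j(y).
\end{aligned}
\end{equation}
We also have the following equality of rational functions:
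\begin{equation}\label{eqn:Phi}
\Phi_i(x):=\prod_{(k,c)\in\Gamma_i}\ph_k(cx)=\theta_i(x)S_i(x)\ph_i(x)T_i(x).
\end{equation}
Indeed, both sides multiply $v$ by $\theta_i(x)\psi_i(x)$. By \eqref{eqn:h}, both move past $f_j(y)$ with the factor $\prod_{(k,c)\in\Gamma_i}g_{kj}(cx/y)$. So they agree by (C).

\medskip

\noindent Define the \emph{dressed currents}
\[
E_i(x)=S_i(x)e_i(x),\qquad F_i(x)=\theta_i(x)f_i(x)T_i(x).
\]
They are well-defined by (S1), and supported on $P_i$ in each degree. The two factors $h_{ij}^{\pm1}$ in \eqref{eqn:move} cancel each other in the following computation:
\[
F_j(y)E_i(x)=\theta_j(y)\,f_j(y)S_i(x)\,T_j(y)e_i(x)=\theta_j(y)\,S_i(x)f_j(y)e_i(x)T_j(y).
\]
This computation is purely formal. In the degrees involved, $e_i(x)$ and $f_j(y)$ are killed by polynomials $p_i(x)$ and $p_j(y)$, and every rational function above may be replaced by a polynomial congruent to it modulo these two. Using (B), (S3) and \eqref{eqn:Phi}, we conclude that
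\begin{equation}\label{eqn:key}
\begin{aligned}
[E_i(x),F_j(y)]&=\theta_j(y)\,S_i(x)\,[e_i(x),f_j(y)]\,T_j(y)\\
&=\delta_{ij}\,\delta(x/y)\,\theta_i(x)S_i(x)\langle\ph_i(x)\rangle_{P_i}T_i(x)\\
&=\delta_{ij}\,\delta(x/y)\,\langle\Phi_i(x)\rangle_{P_i}.
\end{aligned}
\end{equation}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define currents on $V$ by
\[
\bar e_{\oi}(x)=\frac1{m_{\oi}}\sum_{(k,c)\in\Gamma_{\oi}}E_k(cx),\qquad
\bar f_{\oi}(x)=\sum_{(k,c)\in\Gamma_{\oi}}F_k(cx),\qquad
\bar\ph^\pm_{\oi}(x)=\prod_{(k,c)\in\Gamma_{\oi}}\ph_k^\pm(cx).
\]
They are series in $x^{m_{\oi}}$ by ($\Gamma$2). In each sum, the terms are supported on the sets $c^{-1}P_k$, which are disjoint by \eqref{eqn:disjoint}. We go through the folded properties in turn.

\medskip

\noindent\emph{Property (A).} The eigenvalue of $\bar\ph^\pm_{\oi}(x)$ on $v$ is $\rho(\bpsi)_{\oi}(x)$. Since $T_j$ commutes with the $\ph$'s, the current $F_j$ obeys (A) just as $f_j$ does. So for $(j,b)\in\Gamma_{\oj}$, moving $\bar\ph^\pm_{\oi}(x)$ past $F_j(by)$ produces the factor $\prod_{(k,c)\in\Gamma_{\oi}}g_{kj}(cx/by)$. This equals $\og_{\oi\oj}(x/y)$ by \eqref{eqn:compatible}.

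\medskip

\noindent\emph{Property (B).} By ($\Gamma$1), we have $\Phi_k(cx)=\Phi_{i_0}(x)$ for $(k,c)\in\Gamma_{\oi}$. Thus \eqref{eqn:key} and ($\Gamma$2) give
\begin{align*}
[\bar e_{\oi}(x),\bar f_{\oj}(y)]
&=\sum_{(k,c)\in\Gamma_{\oi}}\Bigg(\frac1{m_{\oi}}\sum_{c':\,(k,c')\in\Gamma_{\oj}}\delta\Big(\frac{cx}{c'y}\Big)\Bigg)\langle\Phi_{i_0}(x)\rangle_{c^{-1}P_k}\\
&=\delta_{\oi\oj}\,\delta\big((x/y)^{m_{\oi}}\big)\sum_{(k,c)\in\Gamma_{\oi}}\langle\Phi_{i_0}(x)\rangle_{c^{-1}P_k}.
\end{align*}
Every pole of $\Phi_{i_0}$ lies in exactly one of the sets $c^{-1}P_k$. By (S3), the last sum is therefore $\langle\Phi_{i_0}(x)\rangle=\bar\ph^-_{\oi}(x)-\bar\ph^+_{\oi}(x)$.

\medskip

\noindent\emph{Property (D).} By (S2), a vector killed by all $\bar e_{\oi}(x)$ is killed by all $E_k(x)$. It is then killed by all $e_k(x)=S_k(x)^{-1}E_k(x)$, so (D) carries over.

\medskip

\noindent Let $V'\subseteq V$ be the span of the vectors obtained from $v$ by applying the $\bar f$'s. It is stable under the folded currents and satisfies all four folded properties. Hence $V'\cong L(\rho(\bpsi))$ by Lemma~\ref{lem:unique}. On the other hand, the formula for $\bar\ph^+$ shows that the $q$-character of $V$ with respect to the folded currents is $\rho(\chi_q(L(\bpsi)))$. So \eqref{eqn:main} holds if and only if $V'=V$, that is, if and only if $V$ has the folded property (C).

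\medskip

\noindent\emph{Property (C).} By (S2) and the invertibility of $T_j(y)$, a linear functional on $V_{n+1}$ kills all $\bar f_{\oj}(y)V_n$ if and only if it kills all $\theta_j(y)f_j(y)V_n$. Suppose that no $\theta_j$ has zeros in $\Sigma_j$. Since $f_j(y)$ is supported on $\Sigma_j$, we may divide by $\theta_j(y)$. The functional then kills all $f_j(y)V_n$, so it is zero. This proves the folded property (C), and with it \eqref{eqn:main}.

\medskip

\noindent Conversely, suppose that $\theta_i(s)=0$ for some $s\in\Sigma_i$. Let $n$ be minimal such that $\ph_i$ has a pole at $s$ on $V_n$, and let $(x-s)p(x)$ be the minimal polynomial that kills $\Delta_i(x)$ on $V_{\le n}$. Then $p(x)$ kills $\Delta_i(x)$ on $V_{\le n-1}$, but not on $V_n$. By Lemma~\ref{lem:support}(a), we have $p(x)e_i(x)=0$ on $V_n$, so \eqref{eqn:ef} becomes
\[
p(x)e_i(x)f_j(y)=\delta_{ij}\,\delta(x/y)\,p(x)\Delta_i(x)\qquad\text{on }V_n.
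\]
For $j=i$, the right-hand side is non-zero and is killed by $y-s$, hence by $\theta_i(y)$. Therefore $p(x)e_i(x)$ is non-zero on $V_{n+1}$, yet it kills all $\theta_j(y)f_j(y)V_n$. So the folded property (C) fails, and so does \eqref{eqn:main}.
\end{proof}

\end{document}
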